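\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Small categorical resolutions]{Small categorical resolutions and intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\id}{\mathrm{id}}
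\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\begin{abstract}
A categorical resolution of a complex variety is called small if its periodic cyclic homology over every open set is the intersection cohomology of that set. For a class of varieties containing all Schubert varieties and all quasi-projective toric varieties, we give a necessary and sufficient condition for the existence of a small categorical resolution. The only obstruction is torsion in local Euler forms. For example, the $E_8$ surface singularity and all Schubert varieties in $GL_n/B$ with $n\leq 7$ have small categorical resolutions. The construction uses phantom categories to turn decompositions of relative noncommutative motives into semi-orthogonal decompositions.
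\end{abstract}

\maketitle

\section{Introduction}

\subsection{Categorifications of intersection cohomology}
P\u{a}durariu \cite{P} proposed to look for categorifications of the intersection cohomology of a variety $X$ inside its noncommutative resolutions. For good moduli spaces of symmetric stacks, his answer is a noncommutative motive $\mathbb{D}^{\mathrm{nc}}$: a category together with a rational idempotent in the Grothendieck group of its endofunctors. This leaves open when the idempotent can be dispensed with, so that intersection cohomology is categorified by a resolution itself.

By a \textit{categorical resolution} we mean a $\Perf(X)$-linear category $\CC$ which contains $\Perf(X)$, agrees with it over a dense open set, and is built from smooth varieties projective over $X$ by gluing and by taking semi-orthogonal components; see Subsection \ref{sod}. Such a category is smooth, and proper over $X$. We call it \textit{small} if, for every Zariski open $W\subset X$, there are isomorphisms of vector spaces
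\[\HP_i(\CC_W)\cong\bigoplus_{j\in\Z}\IH^{i+2j}(W,\C),\qquad i=0,1.\]
The derived category of a small projective resolution of rational singularities is an example. In this paper we decide exactly when a Schubert variety or a toric variety has a small categorical resolution.

\subsection{Paved varieties}\label{paved}
Let $X$ be an irreducible quasi-projective variety with rational singularities. We say that $X$ is \textit{paved} if it comes with the following data.

(i) A partition $X=X_0\sqcup\dots\sqcup X_r$ into smooth connected subvarieties such that each $W_t:=X_0\sqcup\dots\sqcup X_t$ is open, and each $X_t$ with $t\geq1$ is the product of an affine space and a torus.

(ii) Projective resolutions $\pi_s:Y_s\to\overline{X_s}$, isomorphisms over $X_s$, such that $\pi_s^{-1}(X_t)_{\mathrm{red}}\cong X_t\times F_{st}$ over $X_t$, where $F_{st}$ is empty or paved by affine spaces.

Schubert varieties in finite and affine flag varieties, quasi-projective toric varieties, and surfaces with rational singularities are paved; see Subsection \ref{examples}.

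Let $t\geq1$ and let $S\subset X$ be a general transversal slice at a general point of $X_t$. The Grothendieck group $\GG_0(F_{st})$ of coherent sheaves on the fiber carries the Euler form of the smooth variety $\pi_s^{-1}(S)$. For $p$ prime or zero, let $m^p_{st}$ be the rank of this form over a field of characteristic $p$. Thus $m^p_{tt}=1$, and $m^p_{st}=0$ for $s>t$. For $a=(a_0,\dots,a_r)\in\Z^{r+1}$ with $a_0=1$, put
\[\mu^p_t(a):=\sum_s a_s\,m^p_{st}.\]
There is a unique such vector $c$ with $\mu^0_t(c)=0$ for all $t\geq1$. By the Decomposition Theorem \cite{BBD}, it expresses $\IC_X$ as a virtual combination of the complexes $\pi_{s*}\Q$, up to even shifts.

\subsection{Small categorical resolutions}
Our main result is the following.

\begin{thm}\label{thm1}
A paved variety $X$ has a small categorical resolution if and only if
\[\mu^p_t(c)=0\qquad\text{for all primes }p\text{ and all }1\leq t\leq r.\]
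In this case it has one whose integral noncommutative motive over $X$ is a direct summand of the motive of every categorical resolution of $X$.
\end{thm}

The condition is a K-theoretic version of the statement that the parity sheaf of $X$ has the size of $\IC_X$ in every characteristic. It holds for varieties with no small resolution in the usual sense.

\begin{cor}\label{cor1}
\textup{(a)} Let $X_w$ be a Schubert variety in a finite or affine full flag variety. If the $p$-canonical and Kazhdan--Lusztig bases agree at all $v\leq w$ for all primes $p$, then $X_w$ has a small categorical resolution. In particular, every Schubert variety in $GL_n/B$ with $n\leq7$ has one.

\textup{(b)} A surface with rational singularities has a small categorical resolution if and only if all its singular points are of type $E_8$.

\textup{(c)} The threefold $x^2+y^2+z^2+w^3=0$ has a small categorical resolution.
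\end{cor}

By part (b), the quotient $\C^2/\{\pm1\}$ has no small categorical resolution. So the passage from resolutions to motives in \cite{P} cannot be avoided in general.

\subsection{Resolutions of prescribed size}
When there is torsion, we still determine which sizes occur, up to one summand for each stratum. Write $\U(\CC)$ for the motive of $\CC$ over $X$. We say that $\CC$ has \textit{type} $a$ if, for large integers $b_s$,
\[\U(\CC)\oplus\bigoplus_s\U(Y_s)^{\oplus b_s}\cong\bigoplus_s\U(Y_s)^{\oplus(a_s+b_s)}.\]
Then $\HP_\cdot(\CC)$ is the sum of $\IH^\cdot(X)$ and of $\mu^0_t(a)$ copies of each $\IH^\cdot(\overline{X_t})$; see \eqref{hp}.

\begin{thm}\label{thm2}
Let $X$ be paved and let $a\in\Z^{r+1}$ with $a_0=1$.

\textup{(a)} If $X$ has a categorical resolution of type $a$, then $\mu^p_t(a)\geq0$ for all primes $p$ and all $t\geq1$.

\textup{(b)} Assume that for each $t\geq1$ the numbers $\mu^p_t(a)$, for $p$ prime, are all zero or all positive. Then $X$ has a categorical resolution of type $a$.
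\end{thm}

\subsection{From motives to categories}
The resolutions above are usually not subcategories of $D^b(Y_0)$. For instance, the derived category of the minimal resolution of the $E_8$ singularity is indecomposable. We first enlarge $D^b(Y_0)$, in particular by \textit{phantoms}, that is, by categories with zero motive. The next result holds over an arbitrary variety $X$. The class of $X$-categories is defined in Subsection \ref{sod}.

\begin{thm}\label{thm3}
Let $F:\A\to\CC$ be a functor of $X$-categories with right adjoint $F^R$. Assume that $[F^RF]=[\id_\A]$ in $\KK_0(\Fun_X(\A,\A))$. Then there are an $X$-category $\widetilde\CC=\langle\PP,\CC\rangle$ with $\PP$ a phantom and a fully faithful functor $\widetilde F:\A\to\widetilde\CC$ with $[\widetilde F]=[F]$. They can be chosen so that:

\textup{(a)} $\PP$ vanishes over every open set over which $\A$ vanishes;

\textup{(b)} if $o\in\CC$ satisfies $\Hom(o,F\A)=0$, then $\Hom(o,\widetilde F\A)=0$.
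\end{thm}

We prove Theorem \ref{thm3} in Section \ref{lift}. In Section \ref{forms} we study the local Euler forms; the Hodge--Riemann relations show that their determinants are positive. In Section \ref{cat} we remove the superfluous summands of $\U(Y_0)$ one stratum at a time, and prove the other results.

\subsection{Previous work}
Kuznetsov \cite{K} constructs smaller resolutions inside a given one from Lefschetz decompositions of the exceptional divisor. Gluing of categories was applied to resolutions by Kuznetsov--Lunts \cite{KL} and studied further by Orlov \cite{O}. Motivic versions of intersection cohomology appear in \cite{CH} and, for Schubert varieties in K-theory, in \cite{Eb}.

Phantoms with zero motive were constructed by Gorchinskiy--Orlov \cite{GO}; we use the example of Krah \cite{Kr}. Our use of Thomason's theorem on dense subcategories \cite{Th}, to pass from an identity in $\KK_0$ to a statement about bimodules, follows Efimov \cite{Ef}. The role of local intersection forms in the Decomposition Theorem is due to de Cataldo--Migliorini \cite{dCM} and, modulo $p$, to Juteau--Mautner--Williamson \cite{JMW}. The comparison of two resolutions in Proposition \ref{compare} is modelled on Hone--Williamson \cite{HW}.

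Bondal--Orlov \cite{BO} conjectured the existence of minimal categorical resolutions. This is false in general \cite{HS}. The last assertion of Theorem \ref{thm1} is a minimality statement for motives only.

\subsection{Future directions}
Three questions are not settled here. First, good moduli spaces with nonabelian stabilizers need not be paved, so Theorem \ref{thm1} does not cover all the spaces of \cite{P}. Second, Theorem \ref{thm2} does not decide the types for which $\mu^p_t(a)$ vanishes for some primes and is positive for the others. Third, we do not know whether our resolutions embed $X$-linearly in the derived category of a smooth variety projective over $X$. If $X$ is projective, they are admissible in the derived category of a smooth projective variety by \cite{O}.

\section{Preliminaries}

\subsection{Conventions and notations}
All varieties are quasi-projective over $\C$, and only $X$ is assumed irreducible. Categories are small, idempotent complete, stable $\infty$-categories with an action of $\Perf(X)$; see \cite{Pe}. Functors and semi-orthogonal decompositions are $\Perf(X)$-linear, and $\Fun_X(\A,\CC)$ is the category of such functors. Adjoints $F^L$ and $F^R$ are automatically linear, because $\Perf(X)$ is rigid. The base change of $\CC$ to an open set $W$ is $\CC_W$.

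For objects of a category, $\Hom$ denotes the complex of morphisms. In a semi-orthogonal decomposition $\langle\A,\B\rangle$ we have $\Hom(\B,\A)=0$. Intersection complexes are normalized to be in degree zero at the generic point. For $Y$ smooth, $\HP_i(D^b(Y))\cong\bigoplus_j\HH^{i+2j}(Y,\C)$ by \cite{FT}.

\subsection{Gluing and categorical resolutions}\label{sod}

\subsubsection{}
For a functor $H:\B\to\A$, the \textit{gluing} $\langle\A,\B\rangle_H$ is the category of triples $(a,b,a\to Hb)$. Its morphisms are given by the homotopy fiber product
\begin{equation}\label{hom}
\Hom\big((a,b),(a',b')\big)=\Hom(a,a')\times_{\Hom(a,Hb')}\Hom(b,b').
\end{equation}
The objects $(a,0)$ and $(0,b)$ form a semi-orthogonal decomposition $\langle\A,\B\rangle$, and $\Hom((a,0),(0,b))=\Hom(a,Hb)[-1]$.

\subsubsection{}
The class of \textit{$X$-categories} is the smallest class which contains $D^b(Y)$ for every smooth $Y$ projective over $X$ and is closed under equivalences, gluing, and taking semi-orthogonal components. Every $X$-category is proper over $X$ by \eqref{hom} and smooth over $\C$ by \cite[Theorem 3.24]{LS}. For $Y$ and $Y'$ as above, \cite[Theorem 1.1.3]{BZNP} gives
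\begin{equation}\label{kernels}
\Fun_X\big(D^b(Y),D^b(Y')\big)\simeq D^b\mathrm{Coh}(Y\times^L_XY').
\end{equation}

\begin{prop}\label{adj}
Every functor between $X$-categories has both adjoints. In particular, the image of a fully faithful functor is admissible, and its orthogonals are $X$-categories.
\end{prop}

\begin{proof}
For varieties this follows from \eqref{kernels} and Grothendieck duality, since the kernels have support proper over both factors. We check that the property persists when a component or a gluing is added to a class which has it.

Let $\CC=\langle\CC_1,\CC_2\rangle$ be in the class, with inclusion $i:\CC_1\to\CC$ and projection $q=i^L$. Then $i^R=q(iq)^R$ and $q^L=(iq)^Li$. A functor $F$ out of $\CC_1$ equals $(Fq)i$, and a functor $F$ into $\CC_1$ equals $q(iF)$, so both have adjoints. The case of $\CC_2$ is dual.

For $\langle\A,\B\rangle_H$, let $i_\A,i_\B$ be the inclusions and $q_\A=i_\A^L$, $q_\B=i_\B^R$ the projections. The remaining adjoints are
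\begin{align*}
i_\A^R(a,b)&=\fib(a\to Hb),& q_\A^L(a)&=(a,H^La),\\
i_\B^L(a,b)&=\cone(H^La\to b),& q_\B^R(b)&=(Hb,b).
\end{align*}
Functors with adjoints are closed under cones, so the triangle $i_\B q_\B\to\id\to i_\A q_\A$ finishes the proof.
\end{proof}

\subsubsection{}
A \textit{categorical resolution} of $X$ is an $X$-category $\CC$ with an object $\OO$ such that $-\otimes\OO:\Perf(X)\to\CC$ is fully faithful, and is an equivalence over a dense open set. A functor $F:\A\to\CC$ is \textit{acyclic} if $\Hom(\OO,F\A)=0$.

\subsection{Noncommutative motives}\label{motives}
We use the relative version of the additive motives of \cite{T}. A \textit{motive} is an object of the idempotent completion of the additive category with objects $\U(\CC)$, for $\CC$ an $X$-category, and morphisms
\[\Hom\big(\U(\A),\U(\CC)\big)=\KK_0\big(\Fun_X(\A,\CC)\big).\]
Every such morphism is the class of a functor. Taking adjoints gives additive maps $x\mapsto x^R$ and $x\mapsto x^L$, which are mutually inverse and reverse compositions. The functor $\HP_\cdot$ factors through motives with rational coefficients.

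A semi-orthogonal decomposition induces a direct sum decomposition of motives. Hence every motive is a summand of some $\U(Y):=\U(D^b(Y))$. By \eqref{kernels}, we have $\Hom(\U(Y),\U(Y'))=\GG_0(Y\times_XY')$. The localization sequence for $\GG_0$ therefore shows that \textit{a morphism between the restrictions of two motives to an open set extends over $X$.}

\subsection{A preliminary result}
Let $\PP_0\neq0$ be an admissible subcategory with $\KK_0(\PP_0)=0$ in the derived category of a smooth projective rational surface $\Sigma$, as constructed in \cite{Kr}. Since $\KK_0(\Sigma\times\Sigma)=\KK_0(\Sigma)\otimes\KK_0(\Sigma)$, the identity functor of $\PP_0$ has class zero. For an $X$-category $\A$, the product $\A\otimes\PP_0$ is thus a phantom. It is an $X$-category, because tensoring with $\PP_0$ preserves gluings and components. An \textit{$\A$-phantom} is an iterated gluing of copies of $\A\otimes\PP_0$.

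\begin{prop}\label{factor}
Let $V:\A\to\A$ be a functor with $[V]=0$. Then $V\simeq fe$ for some functors $e:\A\to\PP$ and $f:\PP\to\A$, where $\PP$ is an $\A$-phantom.
\end{prop}

\begin{proof}
Let $\mathcal{T}\subset\Fun_X(\A,\A)$ be the full subcategory of functors with such a factorization. It is closed under shifts. Let $\theta:f_1e_1\to f_2e_2$ be a morphism between functors factoring through $\PP_1$ and $\PP_2$. Put $H=f_1^Rf_2$ and $\PP=\langle\PP_1,\PP_2\rangle_H$. The morphism $e_1\to He_2$ adjoint to $\theta$ defines $e:\A\to\PP$. Define
\[f(p_1,p_2)=\cone(f_1p_1\to f_1Hp_2\to f_2p_2).\]
Then $fe\simeq\cone\theta$. Thus $\mathcal{T}$ is triangulated.

Choose a nonzero $p_0\in\PP_0$. For any $V'$, the functor $V'\otimes\Hom(p_0,p_0)$ factors through $\A\otimes\PP_0$ and has $V'$ as a summand. So $\mathcal{T}$ is dense. By \cite[Theorem 2.1]{Th}, a dense triangulated subcategory consists of all the objects whose classes lie in a certain subgroup of $\KK_0$. Hence $V\in\mathcal{T}$.
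\end{proof}

\section{Lifting decompositions of motives}\label{lift}

In this Section, we prove Theorem \ref{thm3}. The main step makes two subcategories semi-orthogonal when they are so in K-theory.

\begin{prop}\label{kill}
Let $E_1,E_2:\A\to\B$ be fully faithful functors of $X$-categories with $[E_2^RE_1]=0$. There are an $\A$-phantom $\PP'$, a functor $G:\PP'\to\B$ with values in the triangulated hull of $E_1\A$ and $E_2\A$, and fully faithful functors $E'_1,E'_2:\A\to\langle\B,\PP'\rangle_G$ with $\B$-components $E_1,E_2$, such that
\[\Hom(E'_2\A,E'_1\A)=0.\]
\end{prop}

\begin{proof}
By Proposition \ref{factor}, write $V:=E_2^RE_1=fe$ through an $\A$-phantom $\PP$. Using the counit $ee^R\to\id$, define
\[u:=\fib\big(Ve^R=fee^R\to f\big):\PP\to\A.\]
The morphism $u\to E_2^RE_1e^R$ is adjoint to a morphism $\theta:E_2u\to E_1e^R$.

Let $\PP'=\langle\PP,\PP\rangle_{\id}$ be the category of arrows $p_1\to p_0$ in $\PP$. The functors $j_1(p)=(p\xrightarrow{\id}p)$ and $j_2(p)=(0\to p)$ are fully faithful, and the natural morphism $j_2\to j_1$ identifies $\Hom(j_2p,j_1p')$ with $\Hom(p,p')$. Define $G(p_1\to p_0)$ as the pushout of
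\[E_1e^Rp_1\xleftarrow{\ \theta\ }E_2up_1\longrightarrow E_2up_0.\]
Then $Gj_1=E_1e^R$ and $Gj_2=E_2u$, and $G$ sends $j_2\to j_1$ to $\theta$. Using the units of adjunction, put
\[E'_1=\big(E_1,\ j_1e,\ E_1\to E_1e^Re\big),\qquad E'_2=\big(E_2,\ j_2u^L,\ E_2\to E_2uu^L\big).\]

Apply \eqref{hom} to $E'_1a$ and $E'_1a'$. The map $\Hom(ea,ea')\to\Hom(E_1a,E_1e^Rea')$ is an isomorphism, so the fiber product is $\Hom(E_1a,E_1a')$. Thus $E'_1$ is fully faithful. The same argument applies to $E'_2$.

Finally, \eqref{hom} and adjunction give
\[\Hom(E'_2a,E'_1a')=\Hom\big(a,\ Va'\times_{Ve^Rea'}uea'\big).\]
By the definition of $u$, this fiber product is the fiber of the composition $fea'\to fee^Rea'\to fea'$ of the unit and the counit. The composition is the identity, so the fiber is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\B=\langle\CC,\A\rangle_F$, and put $E_1a=(0,a)$ and $E_2a=(Fa,a,\id)$. By \eqref{hom}, both functors are fully faithful, and
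\[\Hom(\CC,E_2\A)=0,\qquad E_2^RE_1=\fib(\id\to F^RF).\]
There is a triangle $E_1\to E_2\to F$. As $[E_2^RE_1]=0$, Proposition \ref{kill} gives $\B'=\langle\B,\PP'\rangle_G$ and functors $E'_1,E'_2$. We have $\U(\B')=\U(\CC)\oplus\U(\A)$ and $[E'_i]=[E_i]$.

Define $\widetilde\CC$ by $\B'=\langle E'_2\A,\widetilde\CC\rangle$, and let $q:\B'\to\widetilde\CC$ be the projection. For $o\in\CC$, we have
\[\Hom(o,E'_2a)=\fib\big(\Hom(o,E_2a)\to\Hom(o,E_2uu^La)\big)=0,\]
so $\CC\subset\widetilde\CC$. The summand of $\U(\B')$ defined by $E'_2$ is the graph of $[F]$, so $\U(\CC)\to\U(\widetilde\CC)$ is an isomorphism. Hence $\widetilde\CC=\langle\PP,\CC\rangle$ with $\PP$ a phantom.

The restriction of $q$ to the right orthogonal of $E'_2\A$ is a mutation, and therefore an equivalence onto $\widetilde\CC$. This orthogonal contains $E'_1\A$, so $\widetilde F:=qE'_1[1]$ is fully faithful. Since $qE'_2=0$, its class is $[q]([E_2]-[E_1])=[F]$.

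Over an open set where $\A$ vanishes, we have $\B'=\CC$. This proves (a). If $\Hom(o,F\A)=0$, then $o$ has no morphisms to the images of $E_1$, $E_2$ and $G$, and hence none to those of $E'_1$ and $E'_2$. The image of $\widetilde F$ lies in the triangulated hull of the last two. This proves (b).
\end{proof}

\section{Local Euler forms}\label{forms}

In this Section and the next, $X$ is paved, and we use the notations of Subsection \ref{paved}. A motive is \textit{standard} if it is a summand of a finite sum of the motives $\U(Y_s)$. Over $W_t$, the variety $Y_t$ is equal to $X_t$, and $Y_u$ is empty for $u>t$. If $t\geq1$ and $F$ is paved by affine spaces, then $\GG_0(X_t\times F)\cong\GG_0(F)$ has a basis given by the closures of the cells.

\subsection{Morphisms supported on closed strata}

\begin{prop}\label{cell}
A morphism between standard motives which vanishes over $W_t$ factors through a finite sum of motives $\U(Y_u)$ with $u>t$.
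\end{prop}

\begin{proof}
It suffices to treat $z:\U(Y_s)\to\U(Y_{s'})$. We use descending induction, starting from $W_r=X$. Assume the statement for $t\geq1$, and let $z$ vanish over $W_{t-1}$. By localization, its restriction to $W_t$ comes from $\GG_0(X_t\times F_{st}\times F_{s't})$. So it is a sum of classes $\OO_{X_t}\boxtimes y\boxtimes y'$. Each of them is a composition $\U(Y_s)\to\U(Y_t)\to\U(Y_{s'})$ over $W_t$. Extend the two factors over $X$ and subtract these compositions from $z$. The difference vanishes over $W_t$.
\end{proof}

\subsection{The forms}

\subsubsection{}
Let $t\geq1$. Restriction to $W_t$ is a ring homomorphism
\[r_t:\End(\U(Y_t))\to\KK_0(X_t)=\Z,\]
and $r_t(z^L)=r_t(z)=r_t(z^R)$. For a motive $M$, consider the pairing
\begin{equation}\label{pairing}
\Hom(M,\U(Y_t))\times\Hom(\U(Y_t),M)\to\Z,\qquad(\rho,x)\mapsto r_t(\rho x).
\end{equation}
Let $V_t(M)$ be the quotient of $\Hom(\U(Y_t),M)$ by the kernel of this pairing. It is additive in $M$ and depends only on the restriction of $M$ to $W_t$. If $M$ is standard, it is free of finite rank. In this case, let $\mu^p_t(M)$ be the rank of \eqref{pairing} in characteristic $p$.

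\subsubsection{}\label{euler}
For an $X$-category $\CC$, put $V_t(\CC)=V_t(\U(\CC))$ and
\[\chi_t(x,y):=r_t(x^Ry)=r_t(y^Lx).\]
Both $x\mapsto x^R$ and $y\mapsto y^L$ are bijections, so $\chi_t$ is a nondegenerate bilinear form on $V_t(\CC)$. For a semi-orthogonal decomposition of $\CC$ it is block triangular. Hence, for categories with standard motive, $\det\chi_t$ is multiplicative. The determinant of the zero lattice is $1$.

\begin{prop}\label{hr}
Let $t\geq1$.

\textup{(a)} The lattice $V_t(D^b(Y_s))$ is $\GG_0(F_{st})$, with its Euler form, modulo the radical. In particular, $\mu^p_t(\U(Y_s))=m^p_{st}$.

\textup{(b)} The complex $\pi_{s*}\Q$ is a sum of even shifts of the complexes $\IC_{\overline{X_u}}$, and $\IC_{\overline{X_t}}$ occurs $m^0_{st}$ times.

\textup{(c)} The determinant of $\chi_t$ on $V_t(D^b(Y_s))$ is positive.

\textup{(d)} If the intersection form on $\HH_\cdot(F_{st},\Z)$ has the same rank modulo $p$ as over $\Q$, then $m^p_{st}=m^0_{st}$.
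\end{prop}

\begin{proof}
Near a general point of $X_t$, choose a map from $X$ to an affine space which is \'etale on $X_t$, and let $S$ be its fiber. By generic smoothness, $Y_S:=\pi_s^{-1}(S)$ is smooth, say of dimension $d$. Put $F=F_{st}$.

(a) The group $\Hom(\U(Y_t),\U(Y_s))$ surjects onto its restriction $\GG_0(F)$ over $W_t$. After base change to $S$, the functor with kernel $\OO_{X_t}\boxtimes y$ becomes the object $y$ of $D^b(Y_S)$. Hence $r_t(y^Ry')$ is the Euler characteristic of $\Hom_{Y_S}(y,y')$.

(b), (c) The cohomology sheaves of $\pi_{s*}\Q$ lie in even degrees and are constant on the strata. So the same is true of its summands, and the first claim in (b) follows from the Decomposition Theorem.

Let $V$ be the quotient of $\HH^\cdot_F(Y_S,\Q)=\HH_{2d-\cdot}(F,\Q)$ by the radical of the intersection form $(\,,)$. We use the following results of \cite[Section 2.1]{dCM}: the Refined Intersection Form Theorem, the Relative Hard Lefschetz Theorem, and the Generalized Grauert Criterion. The dimension of $V$ is the multiplicity of $\IC_{\overline{X_t}}$. Further, for an ample class $\eta$, the space $V$ satisfies the Hard Lefschetz theorem and the Hodge--Riemann relations in the same form as the cohomology of a projective manifold of dimension $d$. Here all classes are algebraic. So $V$ is an orthogonal sum of subspaces with bases
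\[v,\eta v,\dots,\eta^kv,\quad\text{where }v\in V^{2j},\ k=d-2j,\ \text{and }\varepsilon:=(-1)^j(v,\eta^kv)>0.\]

The localized Chern character identifies $\GG_0(F)_\Q$ with $\HH^\cdot_F(Y_S,\Q)$. By Riemann--Roch, the Euler form becomes $(v^\vee,\mathrm{td}(Y_S)\,w)$, where $v^\vee=(-1)^jv$ in degree $2j$. It has the same radical as $(\,,)$, so $m^0_{st}=\dim V$. This proves (b).

The Todd class acts unipotently on $V$, so it does not affect the determinant. On a subspace as above, the form $(v^\vee,w)$ has an antidiagonal matrix with entries $(-1)^i\varepsilon$, for $0\leq i\leq k$. The product of these signs is $(-1)^{k(k+1)/2}$, which is also the sign of the order-reversing permutation. The determinant is thus $\varepsilon^{k+1}>0$. This proves (c).

(d) Choose $m^0_{st}$ closures of cells whose intersection matrix is invertible modulo $p$. For two of them, the Euler pairing of $\OO_Z$ and $\OO_{Z'}$ is zero if $\dim Z+\dim Z'<d$, and is $\pm(Z,Z')$ if $\dim Z+\dim Z'=d$. So their Euler matrix has the same determinant as their intersection matrix, up to sign.
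\end{proof}

Let $\CC$ have type $a$. Then its motive is standard, and $\mu^p_t(\U(\CC))=\mu^p_t(a)$ by additivity. \textit{This proves Theorem \ref{thm2}\textup{(a)}.} By Proposition \ref{hr}(b) and a count of dimensions, for every open $W\subset X$ there is an isomorphism of $\Z/2$-graded vector spaces
\begin{equation}\label{hp}
\HP_\cdot(\CC_W)\cong\IH^\cdot(W,\C)\oplus\bigoplus_{t\geq1}\IH^\cdot(W\cap\overline{X_t},\C)^{\oplus\mu^0_t(a)}.
\end{equation}

\subsection{Acyclic representatives}
Since $X$ has rational singularities, $D^b(Y_0)$ is a categorical resolution. The next result allows us to keep $\Perf(X)$ while removing subcategories.

\begin{prop}\label{acyclic}
For $t\geq1$, every element of $V_t(D^b(Y_0))$ is represented by an acyclic functor $D^b(Y_t)\to D^b(Y_0)$.
\end{prop}

\begin{proof}
The classes of acyclic functors form a subgroup. The class of a point of $F_{0t}$ is zero in $V_t$, because sheaves on $F_{0t}$ have rank zero on the slice.

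Let $\mathbb{A}^k\subset F_{0t}$ be a cell with $k>0$. Let $T$ be a projective resolution of the closure of $X_t\times\mathbb{A}^k$ in $Y_t\times_XY_0$ which is an isomorphism over $X_t\times\mathbb{A}^k$. Let $T_0$ be a projective resolution of the closure of $X_t\times\{0\}$ in $T$. Denote their maps to $Y_t$ by $q,q_0$ and their maps to $Y_0$ by $h,h_0$. Over $Y_t$, they are birational to $Y_t\times\mathbb{P}^k$ and to $Y_t$, so the derived pushforwards $q_*\OO_T$ and $q_{0*}\OO_{T_0}$ equal $\OO_{Y_t}$. By the projection formula, the functor
\[\fib(h_*q^*\to h_{0*}q_0^*)\]
is acyclic. Its class in $\GG_0(F_{0t})$ is that of the closure of the cell, plus classes of smaller dimension. We conclude by induction on $k$.
\end{proof}

\section{Categorification of intersection cohomology}\label{cat}

In this Section, we prove Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor1}.

\subsection{Good resolutions}\label{good}
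A categorical resolution $\CC$ is \textit{good} if it has a type $a(\CC)$, it agrees with $\Perf(X_0)$ over $X_0$, and for every $t\geq1$:

(i) every element of $V_t(\CC)$ is represented by an acyclic functor;

(ii) the determinant of $\chi_t$ on $V_t(\CC)$ is positive.

By Propositions \ref{hr} and \ref{acyclic}, the resolution $D^b(Y_0)$ is good. Let $\LL$ be a finite product of categories $D^b(Y_u)$ with $u\geq1$. If $\CC$ is good, then so is $\langle\LL,\CC\rangle_H$ for any $H:\CC\to\LL$. Indeed, every functor with values in $\LL$ is acyclic, and determinants are multiplicative. This increases the type. We now explain how to decrease it.

\subsection{Removing a summand}

\begin{prop}\label{remove}
Let $\CC$ be good, let $t\geq1$, and let $x\in V_t(\CC)$ satisfy $\chi_t(x,x)=1$. There is a good resolution $\CC'$ with
\[a_s(\CC')=a_s(\CC)\ \text{ for }s<t,\qquad a_t(\CC')=a_t(\CC)-1,\]
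such that $V_t(\CC')$ is isometric to $\{y\in V_t(\CC):\chi_t(x,y)=0\}$.
\end{prop}

\begin{proof}
Put $\A=D^b(Y_t)$ and represent $x$ by an acyclic functor $F:\A\to\CC$. The computations below take place in Grothendieck groups. The class $F^RF-1$ vanishes over $W_t$. By Proposition \ref{cell}, we can write
\[F^RF=1+\beta\alpha,\qquad\alpha:\A\to\LL,\quad\beta:\LL\to\A,\]
where $\LL$ is a finite product of categories $D^b(Y_u)$ with $u>t$. We cancel the error by adding two copies of $\LL$.

Let $\CC_1=\LL\times\CC$ and $F_1=(\alpha,F)$. The class $\rho=(-\beta,F^R)$ satisfies $\rho F_1=1$, and
\[F_1^RF_1=1+\beta_1\alpha,\qquad\text{where }\beta_1=\beta+\alpha^R.\]
Choose functors $\gamma:\A\to\LL$ of class $\beta_1^L$ and $H:\CC_1\to\LL$ of class $(\gamma+\alpha)\rho$. Let $\CC_2=\langle\LL,\CC_1\rangle_H$ and $F_2=\gamma\oplus F_1$. Then $\CC_2$ is good, $F_2$ is acyclic, and
\[F_2^RF_2=\gamma^R\gamma+F_1^RF_1-\gamma^RHF_1=\beta_1\gamma+1+\beta_1\alpha-\beta_1(\gamma+\alpha)=1.\]

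Apply Theorem \ref{thm3} to $F_2$. We obtain a good resolution $\widetilde\CC=\langle\PP,\CC_2\rangle$ and a fully faithful acyclic functor $\widetilde F:\A\to\widetilde\CC$. Define $\CC'$ by
\[\widetilde\CC=\langle\widetilde F\A,\CC'\rangle.\]
Then $\CC'$ contains $\OO$, agrees with $\CC$ over $X_0$, and has a type with the stated entries. The projection $\widetilde\CC\to\CC'$ is right adjoint to the inclusion, so it preserves acyclic functors. It is also surjective on each $V_u$. This gives condition (i) for $\CC'$. Condition (ii) follows from multiplicativity and Proposition \ref{hr}(c).

Since $V_t(\LL)=0$, we have $V_t(\widetilde\CC)=V_t(\CC)$, and $\widetilde F$ has class $x$. So $V_t(\CC')=\{y:\chi_t(y,x)=0\}$. The map $y\mapsto y-\chi_t(x,y)x$ is an isometry from this lattice onto the one in the statement.
\end{proof}

The form $\chi_t$ need not represent $1$; for the $E_8$ singularity, it is even. We get around this by changing the form, adding a copy of $D^b(Y_t)$ and removing a different one.

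\begin{prop}\label{reduce}
Let $\CC$ be good of type $a$, and let $t\geq1$. Assume that $\mu^p_t(a)\geq2$ for all primes $p$, or that $\mu^p_t(a)=1$ for all primes $p$. Then there is a good resolution $\CC'$ with $a_s(\CC')=a_s$ for $s<t$ and $a_t(\CC')=a_t-1$.
\end{prop}

\begin{proof}
Put $V=V_t(\CC)$ and $g=\chi_t$. In the second case, $V$ has rank one and $\det g$ is a positive integer divisible by no prime. So Proposition \ref{remove} applies. Assume from now on that we are in the first case. Let
\[\Lambda=\{g(y,-):y\in V\}\subset\Hom(V,\Z).\]
For $x\in V$ and $\psi\in\Lambda$ with $\psi(x)=0$, consider the transvection $T_{x,\psi}(z)=z+\psi(z)x$. Let $\Gamma\subset GL(V)$ be the group which they generate.

\smallskip
\textit{Step 1. For $T\in\Gamma$, there is a good resolution with the same $a_0,\dots,a_t$ as $\CC$ whose lattice at $t$ is $V$ with the form $g(T-,-)$.}

The new form has the same $\Lambda$ as $g$, so it suffices to treat $T=T_{x,\psi}$. Put $h=\psi-g(x,-)\in\Lambda$. Choose $H:\CC\to D^b(Y_t)$ with $r_t(Hz)=-h(z)$ for all $z$. The lattice of the good resolution $\langle D^b(Y_t),\CC\rangle_H$ is $\Z e\oplus V$, with
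\[\chi_t(e,e)=1,\qquad\chi_t(z,e)=0,\qquad\chi_t(e,z)=h(z)\qquad(z\in V).\]
We have $\chi_t(e+x,e+x)=1+\psi(x)=1$. The vectors $y$ with $\chi_t(e+x,y)=0$ are those of the form $z-\psi(z)e$, and
\begin{align*}
\chi_t\big(z-\psi(z)e,\,w-\psi(w)e\big)&=g(z,w)-\psi(z)h(w)+\psi(z)\psi(w)\\
&=g(T_{x,\psi}z,w).
\end{align*}
Now apply Proposition \ref{remove} to $e+x$.

\smallskip
\textit{Step 2. There are $T\in\Gamma$ and $v_1\in V$ with $g(Tv_1,v_1)=1$.}

The form $g$ has rank at least two modulo every prime, so its first two elementary divisors are $1$. Thus there is a decomposition $V=\Z v_1\oplus\Z v_2\oplus V'$ whose first two coordinate functions $\varepsilon_1,\varepsilon_2$ lie in $\Lambda$. Let $y\in V$ satisfy $g(y,-)=\varepsilon_1$. Then $g(y,v_1)=1$, and it suffices to show that $y$ and $v_1$ lie in the same $\Gamma$-orbit.

The functional $\lambda(z):=r_t(v_1^Lz)$ lies in $\Lambda$, because $v_1^L$ is the right adjoint of some functor. By \ref{euler}, it satisfies $\lambda(y)=g(y,v_1)=1$. Put $\lambda'=\lambda-\lambda(v_1)\varepsilon_1-\lambda(v_2)\varepsilon_2$. The three integers $\varepsilon_1(y)$, $\varepsilon_2(y)$ and $\lambda'(y)$ generate the unit ideal. Since $\Z$ has stable rank two, there are $k_1,k_2\in\Z$ such that $\varepsilon_1(y)+k_1\lambda'(y)$ and $\varepsilon_2(y)+k_2\lambda'(y)$ are coprime. After applying $T_{k_1v_1+k_2v_2,\lambda'}$, we may therefore assume that $\varepsilon_1(y)$ and $\varepsilon_2(y)$ are coprime. The elements $T_{v_1,\varepsilon_2}$ and $T_{v_2,\varepsilon_1}$ generate $SL_2(\Z)$, which moves $y$ to $v_1+y'$ with $y'\in V'$. Finally, $T_{-y',\varepsilon_1}$ moves this vector to $v_1$.

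\smallskip
We conclude by applying Proposition \ref{remove} to the vector $v_1$ and to the resolution which Step 1 provides for this $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(b)}]
Start from $D^b(Y_0)$ and treat $t=1,\dots,r$ in order. Assume that $\CC$ is good and $a_s(\CC)=a_s$ for $s<t$. Put $k=a_t(\CC)-a_t$, so that
\[\mu^p_t(a(\CC))=\mu^p_t(a)+k\qquad\text{for all }p.\]
If $k<0$, take the product of $\CC$ with $-k$ copies of $D^b(Y_t)$. If $k>0$, the hypothesis on $\mu^p_t(a)$ shows that Proposition \ref{reduce} applies, and it lowers $k$ by one. In both cases we reach a good resolution with $a_s(\CC)=a_s$ for $s\leq t$.
\end{proof}

Note that the resolution obtained is good, and that the first $t$ steps use the hypothesis only for the strata $X_1,\dots,X_t$.

\subsection{Small resolutions}

\begin{prop}\label{compare}
Let $\CC$ be good with $V_s(\CC)=0$ for $1\leq s\leq t$, and let $\CC'$ be any categorical resolution. There are morphisms $\alpha:\U(\CC)\to\U(\CC')$ and $\beta:\U(\CC')\to\U(\CC)$ with $\beta\alpha=1$ over $W_t$.
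\end{prop}

\begin{proof}
Since $X_0$ is smooth, $\CC_{X_0}=\Perf(X_0)$ is admissible in $\CC'_{X_0}$ by Proposition \ref{adj}. Extend the classes of the inclusion and of its right adjoint to morphisms $\alpha$ and $\beta$ over $X$. Then $\beta\alpha=1-n$, where $n$ vanishes over $W_0$.

Let $1\leq s\leq t$, and let $z\in\End(\U(\CC))$ vanish over $W_{s-1}$. By Proposition \ref{cell}, over $W_s$ it factors through a sum of copies of $\U(Y_s)$. All compositions $\U(Y_s)\to\U(\CC)\to\U(Y_s)$ vanish over $W_s$, because $V_s(\CC)=0$. So $z^2$ vanishes over $W_s$. It follows that $n^N$ vanishes over $W_t$ for $N=2^t$. Replace $\beta$ by $(1+n+\dots+n^{N-1})\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume that $\mu^p_t(c)=0$ for all $p$ and $t$. Then there is a good resolution $\CC$ of type $c$. It is small by \eqref{hp}. All the lattices $V_t(\CC)$ are zero, so Proposition \ref{compare} for $t=r$ shows that $\U(\CC)$ is a summand of the motive of every categorical resolution.

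Conversely, let $\CC'$ be a small categorical resolution. We prove that $\mu^p_t(c)=0$ by induction on $t$. By the induction hypothesis and the proof of Theorem \ref{thm2}(b), there is a good resolution $\CC$ with $a_s(\CC)=c_s$ for $s<t$. Thus $V_s(\CC)=0$ for $1\leq s<t$, and
\begin{equation}\label{shift}
\mu^p_t(\U(\CC))=\mu^p_t(c)+m,\qquad\text{where }m:=a_t(\CC)-c_t=\operatorname{rank}V_t(\CC).
\end{equation}
From now on, restrict all motives to $W_t$, and put $I=\U(X_t)$. Then $\End(I)=\Z$ and $\HP_\cdot(I)\neq0$. By Propositions \ref{compare} and \ref{cell}, there are $\alpha$ and $\beta$ such that $n=1-\beta\alpha$ factors through $I^{\oplus k}$ for some $k$. Hence
\begin{equation}\label{summand}
\U(\CC)\ \text{ is a direct summand of }\ \U(\CC')\oplus I^{\oplus k}.
\end{equation}

We claim that $V_t(\CC')=0$. The pairing \eqref{pairing} for $\U(\CC)$ has rank $m$, so
\[\U(\CC)_\Q\cong N\oplus I_\Q^{\oplus m},\]
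where all compositions $I_\Q\to N\to I_\Q$ vanish. The component $N\to N$ of $n$ therefore has square zero. So the corresponding component of $\beta\alpha$ is invertible, and $\U(\CC')_\Q\cong N\oplus N'$ for some $N'$. By \eqref{hp}, we have $\dim\HP_\cdot(N)=\dim\IH^\cdot(W_t)$. Since $\CC'$ is small, it follows that $\HP_\cdot(N')=0$. Then $I_\Q$ is not a summand of $N'$, so all compositions $I_\Q\to N'\to I_\Q$ vanish. This proves the claim.

Consequently, the pairing \eqref{pairing} for $\U(\CC')\oplus I^{\oplus k}$ is perfect over $\Z$ modulo its kernels. By \eqref{summand}, the same holds for $\U(\CC)$. Thus $\mu^p_t(\U(\CC))=m$ for every prime $p$, and \eqref{shift} gives $\mu^p_t(c)=0$.
\end{proof}

\subsection{Examples}\label{examples}

\subsubsection{}
Let $X$ be a Schubert variety in a finite or affine flag variety. It has rational singularities \cite[Chapter 8]{Ku}. Take the Schubert cells as strata, and take Bott--Samelson resolutions for reduced words. These are products over each cell by equivariance, and their fibers are paved by affine spaces \cite[Theorem 2.5.2]{dCHL}. So $X$ is paved.

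\subsubsection{}
Let $X$ be a normal quasi-projective toric variety, for example the quotient of a representation of a torus. Take the orbits as strata, and take projective toric resolutions of their closures. Near an orbit, such a resolution is the product of the orbit with a resolution $Y'\to X'$ of an affine toric variety with a fixed point. Choose a general cocharacter $\lambda$ which contracts $X'$ to this point. The fiber over the point is the union of the Bia{\l}ynicki-Birula cells of $Y'$ for $\lambda^{-1}$. So $X$ is paved.

\begin{proof}[Proof of Corollary \ref{cor1}]
(a) By \cite[Theorem 3.13]{JMW}, the ranks modulo $p$ of the intersection forms are the multiplicities of the indecomposable parity sheaves in $\pi_{s*}\mathbb{F}_p$. Under the hypothesis, these are the multiplicities in characteristic zero. Proposition \ref{hr}(d) gives $m^p_{st}=m^0_{st}$, so $\mu^p_t(c)=\mu^0_t(c)=0$. The hypothesis holds for $GL_n$ with $n\leq7$ by \cite{W}.

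(b) Take the smooth locus and the singular points as strata, and let $Y_0$ be the minimal resolution. The fiber over a singular point $X_t$ is a tree of $k$ projective lines, so it is paved. The Euler form on $V_t(D^b(Y_0))\cong\Z^k$ is the negative of the intersection matrix, and $\mu^p_t(c)=m^p_{0t}-k$. Thus the condition of Theorem \ref{thm1} says that this matrix is unimodular. Its cokernel is the class group of the completed local ring, which is trivial exactly for the $E_8$ singularity \cite{L}.

(c) The blow-up of the origin is smooth, and the exceptional divisor is a quadric cone $Q\subset\mathbb{P}^3$. It is paved, with closures of cells a point, a line $\ell$, and $Q$. Since $(Q,\ell)=-1$, the intersection form has rank two in every characteristic. We conclude by Proposition \ref{hr}(d) and Theorem \ref{thm1}.
\end{proof}

\end{document}
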